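\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathptmx}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\kod}{kod}

\begin{document}

\title[Birational boundedness of foliated surfaces]
{An elementary proof of birational boundedness of foliated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hacon and Langer proved that on a canonical or weak nef model of a foliated
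surface of general type, $|mK_\cF|$ is birational once $m$ exceeds a bound
depending only on the Hilbert function of $K_\cF$. We give a short proof by
computing two Wronskians and counting sections. It needs no classification of
foliation singularities, no bound on the Cartier index and no theorem on adjoint
linear systems.
\end{abstract}

\maketitle

\section*{Introduction}

By the theory of Brunella and McQuillan (see \cite{Br15}, \cite{McQ08}), a
foliated surface of general type has birational models $(X,\cF)$ on which $\cF$
has canonical singularities and $K_\cF$ is nef. These models are usually
singular, and on a canonical model $K_\cF$ need not even be $\QQ$-Cartier. In
contrast with the case of surfaces of general type, there is no $m$ for which
$|mK_\cF|$ is always birational (see \cite{Lu25}). Hacon and Langer showed that
such an $m$ exists when the Hilbert function is fixed. The purpose of this paper
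is to give an elementary proof of their result \cite[Theorem 2]{HL21}, in the
following form (see Theorem \ref{explicit} for the value of $m_P$).

\begin{Theorem}\label{main}
For every function $P:\ZZ_{\ge 0}\to\ZZ$ there is an integer $m_P$ with the
following property. Let $(X,\cF)$ be a complete normal foliated surface with
canonical singularities, such that $K_\cF$ is nef, $\kod(\cF)=2$ and
$\chi(X,\cO_X(mK_\cF))=P(m)$ for all $m\ge 0$. Then $|mK_\cF|$ defines a
birational map for every $m\ge m_P$.
\end{Theorem}

The statement in \cite{HL21} concerns canonical models and weak nef models. Both
have canonical singularities and nef $K_\cF$ by definition, so both are covered
by Theorem \ref{main}.

The original proof has two parts. The first bounds the Cartier index of $K_\cF$
away from the cusps. It does so by going through McQuillan's classification and
computing the Riemann--Roch contributions of cyclic, dihedral and cusp
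singularities. The second writes $mK_\cF$ as an adjoint divisor, with the help
of the cone theorem and Siu's bigness criterion, and applies a Reider type
theorem on a partial resolution that is projective by Artin's criterion.

The later proofs known to us also pass through a bound on the index. Chen
\cite{Ch21} and Lu, Wu and Xu \cite{LWX25} use it to obtain the stronger
conclusion that a bounded multiple of $K_\cF$ embeds the complement of the
cusps. Passantino \cite{Pa24} fixes $K_\cF^2$, $K_\cF\cdot K_X$ and the index
instead of $P$, and reduces to \cite{HL21}. Spicer and Svaldi \cite{SS23} prove
effective birationality for the different divisors $K_\cF+\epsilon K_X$, using a
minimal model program and results of Birkar.

Here we do not bound the index. Put $v=K_\cF^2$. Serre duality gives
$h^0(mK_\cF)\ge P(m)$ beyond a bound depending only on $P$, and $P(m)$ grows
like $vm^2/2$. We show that a map which is not birational leaves no room for so
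many sections. If $|nK_\cF|$ is composed with a pencil, its dimension is at most
linear in $n$. If $|nK_\cF|$ is generically finite and $|2nK_\cF|$ is not
birational, the latter has dimension at most about $\frac32vn^2$, whereas
$P(2n)$ is about $2vn^2$. The foliation enters only in the first estimate, which
needs a lower bound for the degree of $K_\cF$ on a fibre of the pencil. This
bound comes from the Wronskian of two sections of $aK_\cF$, which is a section
of $(2a+1)K_\cF$.

Deducing birationality from a lower bound on the number of sections is an idea
of Matsusaka, who used it for polarized varieties (see \cite{Ma72}, \cite{LM75}
and also \cite{KM83}). Wronskians along the leaves of a foliation are the
extactic sections studied by Pereira \cite{Pe01}. Lemma \ref{invariant} is a
known consequence of McQuillan's description of the Zariski decomposition of
$K_\cF$ (see \cite[Theorem 8.1]{Br15}); we prove it directly. Canonical and
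pluricanonical pencils have been used to bound $v$ from below by L\"u and Tan
\cite{LT24} and by Xu (see the introduction of \cite{Xu26}), and Proposition
\ref{degree} is an estimate of the same kind. None of the results quoted in this
introduction is used in the proof.

\subsection*{Notation.}
The ground field is $\CC$. As in \cite{HL21}, a surface is an irreducible
$2$-dimensional algebraic space of finite type, and complete surfaces are not
assumed to be projective. A \emph{resolution} of a complete normal surface $X$
is a birational morphism $\pi:S\to X$ from a smooth projective surface.
Resolutions exist by Chow's lemma and resolution of singularities. Numerical
equivalence is denoted by $\equiv$.

\section{Preliminaries}

\subsection{Normal surfaces}

Let $\pi:S\to X$ be a resolution of a complete normal surface.

\subsubsection{Intersection theory}\label{intersection}

We use Mumford's definitions (see \cite[Section 1]{Sa84}). The pull-back of a
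Weil divisor $D$ on $X$ is the unique $\QQ$-divisor $\pi^*D$ that pushes forward
to $D$ and has degree zero on every exceptional curve. One sets
$D\cdot D'=\pi^*D\cdot\pi^*D'$. If $D$ is nef then so is $\pi^*D$. If $D$ is
effective then so is $\pi^*D$, because the intersection matrix of the
exceptional curves is negative definite. The definition of $\pi^*D$ and this
last fact also apply over an analytic neighbourhood of a point of $X$.

\subsubsection{The Riemann--Roch theorem}

We need only the following standard asymptotic statement. We include its proof
to make clear that it involves no assumption on the singularities.

\begin{Lemma}\label{RR}
Let $D$ be a Weil divisor on $X$. Then
\[
\chi(X,\cO_X(mD))=\tfrac12\left(m^2D^2-m\,K_X\cdot D\right)+O(1)
\qquad\text{as } m\to\infty .
\]
If $D$ is nef and $mD^2>K_X\cdot D$, then
$h^0(X,\cO_X(mD))\ge\chi(X,\cO_X(mD))$.
\end{Lemma}

\begin{proof}
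Choose $\pi$ with smooth exceptional curves and put
$D_m=\lfloor m\pi^*D\rfloor$. Since $\pi^*$ preserves effectivity,
$\pi_*\cO_S(D_m)=\cO_X(mD)$. The divisors $m\pi^*D-D_m$ are exceptional and form
a finite set. So, by Riemann--Roch on $S$, the asserted formula holds for
$\chi(S,\cO_S(D_m))$, and it remains to bound the length of
$R^1\pi_*\cO_S(D_m)$.

Take a sum $Z=E_1+\dots+E_l$ of exceptional curves, with repetitions, that has
negative degree on every exceptional curve. For $q\ge1$ the sheaf
$\cO_{qZ}(D_m)$ has a filtration with quotients
\[
\cO_{E_i}(D_m-jZ-E_1-\dots-E_{i-1}),\qquad 1\le i\le l,\quad 0\le j<q .
\]
Such a quotient has degree at least $j-c$, with $c$ independent of $m$, $i$ and
$j$, so its $h^1$ is at most $\max\{0,2g(E_i)-1+c-j\}$. Hence
$h^1(\cO_{qZ}(D_m))$ is bounded independently of $m$ and $q$, and the theorem on
formal functions gives the required bound.

For the last assertion, $(K_X-mD)\cdot D<0$ and $D$ is nef, so $K_X-mD$ has no
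nonzero section. By Serre duality on the Cohen--Macaulay surface $X$ we get
$h^2(X,\cO_X(mD))=0$.
\end{proof}

\subsection{Foliated surfaces}\label{foliated}

A foliation $\cF$ on $X$ is given by a saturated subsheaf $T_\cF\subset T_X$ of
rank one. It is invertible on the smooth locus of $X$, and
$\cO_X(K_\cF)=T_\cF^*$. The sheaves $\cO_X(mK_\cF)$ are reflexive, so their
sections extend across the singular points of $X$. We write
\[
h_m=h^0(X,\cO_X(mK_\cF)),\qquad v=K_\cF^2,
\]
and denote by $\phi_m$ the rational map defined by $|mK_\cF|$. The condition
$\kod(\cF)=2$ says that the image of some $\phi_m$ is a surface.

Given a resolution $\pi:S\to X$, let $\cG$ be the induced foliation on $S$. An
irreducible curve on $S$ is \emph{invariant} if $T_\cG$ is tangent to it at its
general point. Write
\[
K_\cG=L+N,\qquad L=\pi^*K_\cF ,
\]
where $N$ is an exceptional $\QQ$-divisor. The foliation $\cF$ has
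\emph{canonical singularities} if $N\ge0$ for every resolution.

A nonzero rational section $\sigma$ of $\cO_X(mK_\cF)$ is also a rational
section of $\cO_S(mK_\cG)$, and its two divisors are related by
\begin{equation}\label{pullback}
L_\sigma:=\pi^*\Div_X\sigma=\Div_S\sigma-mN .
\end{equation}
Indeed, the last two expressions have the same push-forward and have degree zero
on the exceptional curves. We have $L_\sigma\equiv mL$, and $L_\sigma\ge0$ if
$\sigma$ is regular on $X$. Thus a regular section satisfies
$\Div_S\sigma\ge mN$. By \S\ref{intersection}, this inequality also holds
locally over $X$.

\medskip

\emph{From now on $(X,\cF)$ is a complete normal foliated surface with canonical
singularities, $K_\cF$ is nef and $\kod(\cF)=2$.} In particular $N\ge 0$, the
divisor $L$ is nef and big, and $v=L^2>0$.

\section{Wronskians along the leaves}\label{wronskians}

\subsection{Exceptional curves}

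\begin{Lemma}\label{invariant}
Every component of $N$ is invariant.
\end{Lemma}

\begin{proof}
Let $E$ be an exceptional curve that is not invariant, and let $b\ge0$ be its
coefficient in $N$. We show that $b=0$.

Take a rational function of order $1$ along $E$ and write it as a quotient $f/g$
of holomorphic functions on a connected neighbourhood $U$ of the point $\pi(E)$.
The orders of $g$ and $f$ along $E$ are consecutive non-negative integers. So
there is an integer $c$ such that for each $j\ge0$ some monomial $f_j$ in $f$
and $g$ has $\ord_Ef_j=c+j$.

Fix $r\ge1$ and put $m=r(r+1)/2$. For a local generator $\partial$ of the
foliation, consider
\[
W=\det\left(\partial^if_j\right)_{0\le i,j\le r}.
\]
For a function $h$, the operator $(h\partial)^i$ equals $h^i\partial^i$ plus a
combination of lower powers of $\partial$. Hence replacing $\partial$ by
$h\partial$ multiplies $W$ by $h^m$. So $W$ defines a section of $\cO_X(mK_\cF)$
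on the smooth locus of $U$, and therefore on $U$. The corresponding section of
$\cO_S(mK_\cG)$ is given by the same formula.

Near a general point of $E$ the foliation $\cG$ is regular and transverse to
$E$. So there are coordinates $(z,w)$ such that $E=\{z=0\}$ and
$\partial=\partial/\partial z$ generates $T_\cG$. Writing $f_j=z^{c+j}u_j(z,w)$
with $u_j(0,w)$ not identically zero, we have
\[
\partial^if_j=z^{c+j-i}\bigl((c+j)_i\,u_j(0,w)+O(z)\bigr),
\qquad (x)_i=x(x-1)\cdots(x-i+1).
\]
Since $(x)_i$ is monic of degree $i$, the number $\det((c+j)_i)$ is the
Vandermonde determinant of $c,\dots,c+r$, which is not zero. Therefore $W$
vanishes along $E$ to order exactly $(r+1)c$. The inequality $\Div_SW\ge mN$
from \S\ref{foliated} now gives $(r+1)c\ge mb$, that is, $b\le 2c/r$. As $r$ is
arbitrary, $b=0$.
\end{proof}

\subsection{Pluricanonical pencils}\label{pencils}

Let $a\ge 1$ and let $s,t\in H^0(X,\cO_X(aK_\cF))$ be linearly independent.
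Choose a resolution on which $u=s/t$ defines a morphism $S\to\PP^1$, let
$S\to B\to\PP^1$ be its Stein factorization, and let $F$ be a general fibre of
$S\to B$. An irreducible curve $T\subset S$ is \emph{horizontal} if $u$ is not
constant on it. In that case $T\cdot F\ge1$, and otherwise $T\cdot F=0$.

\begin{Proposition}\label{degree}
We have $(2a+1)\,L\cdot F\ge1$.
\end{Proposition}

\begin{proof}
Since $L$ is nef, $L^2>0$ and $F^2=0$, the Hodge index theorem gives
$L\cdot F>0$.

Let $\omega$ be the restriction of $du$ to $T_\cG$. It is a rational section of
$\cO_S(K_\cG)$. Suppose that $\omega$ vanishes along a horizontal curve $T$.
Then $T$ is not invariant, for otherwise the non-constant function $u|_T$ would
have zero differential. By Lemma \ref{invariant}, such a curve $T$ is not a
component of $N$.

If $\omega=0$, it follows that $N$ has no horizontal component. Then
$L\cdot F=K_\cG\cdot F$ is a positive integer and we are done.

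If $\omega\ne0$, then $\Div_S\omega\cdot F=K_\cG\cdot F\ge L\cdot F>0$, so
$\omega$ does vanish along some horizontal curve $T$. Put $\sigma=t^2\omega$. In
the trivialization given by a local generator $\partial$ of $T_\cF$ on the
smooth locus of $X$, we have
\[
\sigma=t\,\partial s-s\,\partial t .
\]
Hence $\sigma$ is a regular section of $\cO_X((2a+1)K_\cF)$ and $L_\sigma\ge0$.
As $\Div_St\ge aN\ge0$, the curve $T$ has coefficient at least $1$ in
$\Div_S\sigma$. It is not a component of $N$, so \eqref{pullback} gives
$L_\sigma\ge T$. Since $F$ is nef,
\[
(2a+1)\,L\cdot F=L_\sigma\cdot F\ge T\cdot F\ge1 . \qedhere
\]
\end{proof}

\section{Birational boundedness of canonical and weak nef models}

We bound the number of sections in each of the two ways in which birationality
can fail.

\begin{Proposition}\label{curve}
Assume that $h_a\ge2$ and let $n$ be a positive multiple of $a$. If the image of
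$\phi_n$ is not a surface, then
\[
h_n\le(2a+1)vn+1 .
\]
\end{Proposition}

\begin{proof}
We use the notation of \S\ref{pencils}. The function $u=st^{n/a-1}/t^{n/a}$
belongs to the function field of the image of $\phi_n$. By assumption this field
is algebraic over $\CC(u)$, so it is contained in $\CC(B)$. Thus $\phi_n$ maps a
general fibre of $S\to B$ to a point of $\PP^{h_n-1}$. Take $h_n-1$ general
fibres $F_i$. A hyperplane through their images gives a nonzero section $\sigma$
of $\cO_X(nK_\cF)$ with $L_\sigma\ge\sum F_i$. Since $L$ is nef, Proposition
\ref{degree} yields
\[
nv=L\cdot L_\sigma\ge(h_n-1)\,L\cdot F\ge\frac{h_n-1}{2a+1}. \qedhere
\]
\end{proof}

\begin{Proposition}\label{surface}
If the image of $\phi_n$ is a surface and $\phi_{2n}$ is not birational, then
\[
h_{2n}\le\sum_{j\ge0}\max\{0,\ vn^2+1-j(h_n-2)\}.
\]
\end{Proposition}

\begin{proof}
The identity $s/t=st/t^2$ shows that $\phi_n$ factors through $\phi_{2n}$. So
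$\phi_{2n}$ is generically finite onto its image, of some degree $e\ge2$. Let
$Y$ be a resolution of this image on which the map to the image of $\phi_n$ is a
morphism. Let $A$ and $H$ be the pull-backs to $Y$ of hyperplanes in
$\PP^{h_n-1}$ and $\PP^{h_{2n}-1}$, respectively. Both images are
non-degenerate, and an irreducible non-degenerate surface in $\PP^r$ has degree
at least $r-1$. Therefore
\begin{equation}\label{lower}
h^0(Y,\cO_Y(H))\ge h_{2n}\qquad\text{and}\qquad A^2\ge h_n-2>0 .
\end{equation}

Choose a resolution $S\to X$ such that the induced map $g:S\to Y$ is a morphism.
It has degree $e$. As $\sigma$ runs over the nonzero sections of
$\cO_X(nK_\cF)$, the effective divisors $L_\sigma$ have moving part $g^*A$. So
$nL-g^*A$ is numerically equivalent to an effective $\QQ$-divisor, and likewise
for $2nL-g^*H$. Since $g^*A$ and $L$ are nef,
\[
e\,A\cdot H=g^*A\cdot g^*H\le g^*A\cdot 2nL\le 2vn^2 ,
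\]
and hence
\begin{equation}\label{upper}
A\cdot H\le vn^2 .
\end{equation}

The system $|A|$ is base point free and maps $Y$ onto a surface, so by Bertini's
theorem it contains a smooth irreducible curve $C$. Consider the exact sequences
\[
0\to\cO_Y(H-(j+1)A)\to\cO_Y(H-jA)\to\cO_C(H-jA)\to0,\qquad j\ge0 .
\]
For large $j$ the divisor $H-jA$ has negative intersection with the nef divisor
$A$, so it has no nonzero section. A line bundle of degree $d$ on $C$ has at
most $\max\{0,d+1\}$ independent sections. Therefore
\[
h^0(Y,\cO_Y(H))\le\sum_{j\ge0}\max\{0,\ A\cdot H+1-jA^2\},
\]
and the assertion follows from \eqref{lower} and \eqref{upper}.
\end{proof}

We can now prove Theorem \ref{main} in a more precise form.

\begin{Theorem}\label{explicit}
Let $P(m)=\chi(X,\cO_X(mK_\cF))$. Let $a$ be the least positive integer such
that $av>K_X\cdot K_\cF$ and $P(m)\ge2$ for all $m\ge a$. Let $n$ be the least
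positive multiple of $a$ such that
\begin{align}
P(n)&>(2a+1)vn+1,\label{first}\\
P(2n)&>\sum_{j\ge0}\max\{0,\ vn^2+1-j(P(n)-2)\}.\label{second}
\end{align}
These integers exist and depend only on $P$, and $\phi_m$ is birational for all
$m\ge m_P:=2n+a$.
\end{Theorem}

\begin{proof}
By Lemma \ref{RR}, the function $P$ determines $v$ and $K_X\cdot K_\cF$, and
$P(m)=\frac12vm^2+O(m)$. Since $v>0$, the integer $a$ exists and \eqref{first}
holds for all large $n$. In the sum in \eqref{second}, the terms with $j=0,1,2$
are
\[
vn^2+1,\qquad \tfrac12vn^2+O(n),\qquad O(n),
\]
and for large $n$ all the other terms vanish. So the sum is $\frac32vn^2+O(n)$,
while $P(2n)=2vn^2+O(n)$. Hence $n$ exists as well. The conditions defining $a$
and $n$ involve only $P$.

By Lemma \ref{RR} we have $h_m\ge P(m)\ge2$ for all $m\ge a$. By \eqref{first}
and Proposition \ref{curve}, the image of $\phi_n$ is a surface. By
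\eqref{second} and Proposition \ref{surface}, the map $\phi_{2n}$ is birational.
Finally, let $m\ge2n+a$. Multiplication by a nonzero section of
$\cO_X((m-2n)K_\cF)$ shows that $\phi_{2n}$ factors through $\phi_m$. So
$\phi_m$ is birational.
\end{proof}

\begin{Remark}
If $K_\cF$ is Cartier, then $L\cdot F$ is a positive integer and Section
\ref{wronskians} is not needed. For Weil divisors in general, a lower bound on
the number of sections does not suffice. On the weighted projective plane
$\PP(1,1,d^2)$, a divisor $D$ of degree $d$ has $D^2=1$ and $h^0(mD)\ge m^2/2$
for all $m\ge0$, yet $|mD|$ is composed with a pencil for $0<m<d$. Proposition
\ref{degree} is what excludes this behaviour for $D=K_\cF$.
\end{Remark}

\end{document}
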